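\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GT}{\widehat{GT}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{On normal subgroups and automorphisms of $\widehat{GT}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G32; Secondary 20E18, 12E25, 14H30}

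\begin{abstract}
The absolute Galois group $G_{\Q}$ embeds in the profinite Grothendieck-Teichm\"uller group $\GT$, and it is a long-standing problem to decide which group-theoretic properties of $G_{\Q}$ hold for $\GT$. We settle this for three classical properties of normal subgroups: a non-trivial closed normal subgroup of $\GT$ is not topologically finitely generated, is not prosolvable, and has trivial centralizer. The same is true for subnormal subgroups of open subgroups, so $\GT$ is elastic. We also show that an automorphism of $\GT$ preserving each open normal subgroup is inner. The proofs combine a construction in $\widehat{F}_2$, based on two theorems of Gasch\"utz, with a Hilbert irreducibility theorem for $\GT$. The latter shows, for example, that the Monster is a quotient of $\GT$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $X=\mathbb{P}^1_{\Qb}-\{0,1,\infty\}$, and let $\Pi\cong\widehat{F}_2$ be its \'etale fundamental group. By Bely\u{\i}'s theorem \cite{Belyi}, the outer action of $G_{\Q}=\mathrm{Gal}(\Qb/\Q)$ on $\Pi$ is faithful. The work of Drinfel'd \cite{D} and Ihara \cite{Ihara} gives inclusions $G_{\Q}\le\GT\le\Out(\Pi)$, where $\GT$ is the profinite Grothendieck-Teichm\"uller group. It is not known whether $G_{\Q}=\GT$. A standard way of testing this equality is to ask whether known group-theoretic properties of $G_{\Q}$ hold for $\GT$; see \cite[\S1.4]{Schneps} and \cite[\S1]{LS}.

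Among these properties are the restrictions that Hilbert's irreducibility theorem places on normal subgroups. A non-trivial closed normal subgroup of $G_{\Q}$ is neither topologically finitely generated nor prosolvable, and its centralizer is trivial (see \cite[\S16.11]{FJ} and \cite[\S1]{MST}). Much less has been known for $\GT$. Minamide \cite{Minamide} asked whether $\GT$ can be a non-trivial direct product, and Minamide and Tsujimura \cite{MT} proved that no open subgroup of $\GT$ is one. The stronger properties of elasticity and strong internal indecomposability (see Remark \ref{rem:terms}) have been established for many groups in anabelian geometry; a list is given in \cite[\S1]{MST}. To our knowledge both have remained open for $\GT$. We will prove them. The simplest case of our result is the following.

\begin{theorem}
\label{thm:normal}
Let $B$ be a non-trivial closed normal subgroup of $\GT$. Then $B$ is not topologically finitely generated, every non-abelian finite simple group is a composition factor of $B$, and the centralizer of $B$ in $\GT$ is trivial.
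\end{theorem}

Theorem \ref{thm:subnormal} extends this to subnormal subgroups of any closed subgroup of $\GT$ that contains an open subgroup of $G_{\Q}$. It therefore covers the open subgroups of $\GT$, and also every variant of $\GT$ lying between $G_{\Q}$ and $\GT$.

Our second result concerns automorphisms. The theorem that every automorphism of $G_{\Q}$ is inner was obtained in two steps. Neukirch \cite{Neukirch} showed that every automorphism is \emph{normal}, meaning that it maps each open normal subgroup to itself. Ikeda \cite{Ikeda}, Iwasawa and Uchida \cite{Uchida} then showed that it is inner. We carry out the second step for $\GT$.

\begin{theorem}
\label{thm:inner}
Every normal automorphism of $\GT$ is inner.
\end{theorem}

A version for isomorphisms between open subgroups is given in Theorem \ref{thm:uchida}.

One cannot prove these theorems by restricting to $G_{\Q}$, since a normal subgroup of $\GT$ might meet $G_{\Q}$ trivially. Instead we prove an irreducibility theorem for $\GT$ itself. For a closed subgroup $H$ of $\Out(\Pi)$, let $\E_H$ be its inverse image in $\Aut(\Pi)$. Since $\Pi$ has trivial center, there is an exact sequence
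\begin{equation}
\label{eq:ext}
1\to\Pi\to\E_H\to H\to 1.
\end{equation}
If $F$ is a number field and $G_F=\mathrm{Gal}(\Qb/F)$, then $\E_{G_F}$ is the arithmetic fundamental group $\pi_1(X_F)$. Each rational point of $X$ splits (\ref{eq:ext}) for $H=G_{\Q}$.

\begin{theorem}
\label{thm:hilbert}
For every integer $n\ge3$ there is a continuous homomorphic section $s_n:\GT\to\E_{\GT}$ extending a Galois section attached to the point $1/n$. If $\varphi:\E_{\GT}\to E$ is a continuous surjection onto a finite group, then $\varphi\circ s_n$ is surjective for all $n$ outside a set of density zero.
\end{theorem}

It follows that the rigidity method of inverse Galois theory applies to $\GT$. In particular, all symmetric groups and the Monster are quotients of $\GT$ onto which $G_{\Q}$ surjects; see Corollary \ref{cor:rigid}. Solvable non-abelian quotients with this property were constructed by Bortnovskyi, Dolgushev, Holikov and Pashkovskyi \cite{BDHP}.

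The sections are constructed in \S\ref{s:sections} by making $1/n$ a cusp of a cover of $X$. This device is Mochizuki's Bely\u{\i} cuspidalization \cite{Mochizuki}. Tsujimura \cite{Tsujimura} adapted it to sufficiently small open subgroups of $\GT$, and his paper is the earlier work closest to ours. We need infinitely many sections defined on one and the same group. For this reason we use covers that are determined by their ramification, and we prove the required compatibility directly.

The other ingredient, proved in \S\ref{s:factors}, is group-theoretic. We construct a simple subnormal subgroup of a finite quotient of $\Pi$ whose stabilizer in $\Aut(\Pi)$ is as small as we wish. Theorem \ref{thm:hilbert} places this simple group inside finite quotients of $\GT$, where it is moved by any prescribed non-trivial element. Theorems \ref{thm:normal} and \ref{thm:inner} are deduced from this in \S\ref{s:subnormal} and \S\ref{s:aut}.

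Our results do not decide whether $\GT=G_{\Q}$, nor whether $\GT$ has outer automorphisms. Theorem \ref{thm:inner} reduces the latter question to the analog of Neukirch's step: is every open normal subgroup of $\GT$ characteristic? It would also be interesting to know whether every finite split embedding problem for $\GT$ with abelian kernel has a proper solution, as is the case for $G_{\Q}$.

From now on, subgroups of profinite groups are closed, homomorphisms are continuous, and generation is meant topologically.

\section{A construction of simple factors of $\widehat{F}_2$ with small stabilizer.}
\label{s:factors}

This section uses only that $\Pi$ is a free profinite group of rank two. Recall that an open subgroup of index $k$ is then free of rank $k+1$, and that the open characteristic subgroups form a basis of neighborhoods of $1$.

\begin{theorem}
\label{thm:factor}
Let $N_0$ be an open characteristic subgroup of $\Pi$, and let $S$ be a non-abelian finite simple group. There is an open characteristic subgroup $N\le N_0$ of $\Pi$ such that $G=\Pi/N$ has the following properties.
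\begin{enumerate}
\item[i.] The center of $G$ is trivial, and $N_0/N$ is characteristic in $G$.
\item[ii.] There is a characteristic subgroup $T$ of $G$ that is a direct product of copies of $S$.
\item[iii.] There is a simple factor $S_0$ of $T$ such that every automorphism of $G$ preserving $S_0$ acts trivially on $\Pi/N_0$.
\end{enumerate}
\end{theorem}

We will use two facts that go back to Gasch\"utz. The first is a consequence of his lemma on lifting generators; see \cite[Cor.~2.4]{BCL}. The second is his description of relation modules; see \cite[\S2]{Gruenberg}.

\begin{lemma}
\label{lem:gaschutz}
Let $R$ be an open normal subgroup of $\Pi$, and let $\Gamma=\Pi/R$.
\begin{enumerate}
\item[i.] Every automorphism of $\Gamma$ is induced by an automorphism of $\Pi$ preserving $R$.
\item[ii.] If $p$ is a prime not dividing $|\Gamma|$, then $\Hom(R,\mathbb{F}_p)\cong\mathbb{F}_p\oplus\mathbb{F}_p[\Gamma]$ as $\Gamma$-modules.
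\end{enumerate}
\end{lemma}

The next lemma uses copies of the regular representation to constrain an automorphism. This idea appears in the work of Uchida \cite{Uchida} and of Jarden and Ritter \cite{JR}.

\begin{lemma}
\label{lem:K}
There are open subgroups $K$ of $\Pi$ of arbitrarily large index such that $[N_0,N_0]\le K\le N_0$ and every automorphism of $\Pi$ preserving $K$ acts trivially on $\Gamma=\Pi/N_0$.
\end{lemma}

\begin{proof}
Let $g_1,g_2$ generate $\Gamma$, and let $m_i$ be the order of $g_i$. Choose distinct primes $p_1,p_2$ congruent to $1$ modulo $|\Gamma|$, and choose $\zeta_i\in\mathbb{F}_{p_i}^*$ of order $m_i$. The group $\Aut(\Pi)$ acts on $\Hom(N_0,\mathbb{F}_{p_i})$ by $\alpha\chi=\chi\circ\alpha^{-1}$. Inner automorphisms act through $\Gamma$, and $\alpha(g\chi)=\alpha(g)(\alpha\chi)$ for $g\in\Gamma$.

By Lemma \ref{lem:gaschutz}(ii), there is an element $e_i\in\Hom(N_0,\mathbb{F}_{p_i})$ whose $\Gamma$-translates are linearly independent. Put
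$$\chi_i=\sum_{j\in\mathbb{Z}/m_i}\zeta_i^{-j}g_i^je_i .$$
Then $\chi_i\neq0$ and $g_i\chi_i=\zeta_i\chi_i$. Moreover, $g_i$ is the only $g\in\Gamma$ with $g\chi_i=\zeta_i\chi_i$. Indeed, comparing supports shows that such a $g$ is a power $g_i^j$, and then $\zeta_i^j=\zeta_i$.

Let $K=\Ker(\chi_1)\cap\Ker(\chi_2)$. Its index $|\Gamma|p_1p_2$ can be made arbitrarily large. Suppose $\alpha(K)=K$. Since $N_0/K$ is cyclic of order $p_1p_2$, the automorphism $\alpha$ preserves each $\Ker(\chi_i)$. Hence $\alpha\chi_i$ is a non-zero multiple of $\chi_i$. Applying $\alpha$ to $g_i\chi_i=\zeta_i\chi_i$ gives $\alpha(g_i)\chi_i=\zeta_i\chi_i$, so $\alpha(g_i)=g_i$ for $i=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Let $s=|S|$. Choose $K$ as in Lemma \ref{lem:K}, with index $k$ so large that
\begin{equation}
\label{eq:count}
k(s-1)^{k+2}<s^{k-1}.
\end{equation}
The group $S$ is generated by two elements \cite{AG}. Hence $|\Aut(S)|\le(s-1)^2$, and there are at least $s^{k-1}$ surjections $\psi:K\to S$.

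View $S$ as a subgroup of $\Aut(S)$. Call $\psi$ extendable if it extends to a homomorphism $\langle K,g\rangle\to\Aut(S)$ for some $g\in\Pi-K$. There are fewer than $k$ subgroups $\langle K,g\rangle$ of this kind. Each has index at most $k/2$, so it is generated by at most $k/2+1$ elements. The number of extendable $\psi$ is therefore at most the left side of (\ref{eq:count}). Fix a surjection $\psi$ that is not extendable.

Let $C$ be the intersection of the groups $\alpha(K)$ for $\alpha\in\Aut(\Pi)$. This is an open characteristic subgroup containing $[N_0,N_0]$. Since $K/C$ is abelian, $\psi(C)=S$. Put $M=C\cap\Ker(\psi)$, so that $C/M\cong S$. The group $K$ normalizes $M$. If $g\in\Pi$ normalizes $M$, then the conjugation action of $\langle K,g\rangle$ on $C/M$ extends $\psi$, so $g\in K$. Thus
\begin{equation}
\label{eq:normalizer}
N_\Pi(M)=K.
\end{equation}

Let $N$ be the intersection of the groups $\alpha(M)$, and put $G=\Pi/N$ and $T=C/N$. By Lemma \ref{lem:gaschutz}(i), both $T$ and $N_0/N$ are characteristic in $G$. Each $\alpha(M)$ is normal in $C$ with quotient $S$, so $T$ is a direct product of copies of $S$. Let $S_0$ be the factor complementary to $M/N$.

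An automorphism of $G$ preserving $S_0$ preserves the centralizer $M/N$ of $S_0$ in $T$. It therefore lifts to an automorphism of $\Pi$ preserving $M$. By (\ref{eq:normalizer}) this lift preserves $K$, so it acts trivially on $\Pi/N_0$.

Finally, an element of $\Pi$ with central image in $G$ normalizes every $\alpha(M)$. By (\ref{eq:normalizer}) it lies in $C$. Since $T$ has trivial center, so does $G$.
\end{proof}

\begin{remark}
The two-generation of an arbitrary $S$ depends on the classification of finite simple groups. We need arbitrary $S$ only for the assertions about composition factors. Everywhere else, including the proof that normal subgroups are not prosolvable, one may take $S=A_5$.
\end{remark}

\section{A construction of sections $\GT\to\E_{\GT}$.}
\label{s:sections}

Varieties in this section are smooth, connected and defined over $\Qb$, unless a subscript indicates another field.

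Consider the fundamental group of the projective line minus at least three points. An inertia group at a puncture is a free factor, so it is its own normalizer \cite[Thm.~9.1.12]{RZ}. Inertia groups at different punctures are not conjugate, as one sees in the abelianization. We call an automorphism of $\Pi$ \emph{inertial} if it permutes the inertia groups at $x$ for each $x\in\{0,1,\infty\}$. All elements of $\E_{\GT}$ are inertial.

Let
$$X_2=\{(u_1,u_2)\in X\times X: u_1\ne u_2\}\quad\mbox{and}\quad\Pi_2=\pi_1(X_2).$$
Thus $X_2$ is the moduli space $M_{0,5}$. Its ten boundary divisors are the six lines $u_i=0,1,\infty$, the diagonal, and the exceptional curves obtained by blowing up $(0,0)$, $(1,1)$ and $(\infty,\infty)$ in $\mathbb{P}^1\times\mathbb{P}^1$. The symmetric group $S_5$ acts on $X_2$ and permutes these divisors transitively. We identify divisors with the valuations they define. An automorphism of $\Pi_2$ is \emph{inertial} if it permutes the inertia groups at each of the ten boundary valuations.

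A morphism $f:Z\to X$ induces a homomorphism $f_*:\pi_1(Z)\to\Pi$, well defined up to conjugation. Suppose that $f_*$ is surjective and that $\gamma\in\Aut(\pi_1(Z))$ preserves its kernel. We then write $\gamma_f\in\Out(\Pi)$ for the induced outer automorphism. It does not change if $\gamma$ is composed with an inner automorphism.

The defining relations of $\GT$ will enter only through the following statement, which is part of the Main Theorem of Harbater and Schneps \cite{HS}:
\begin{equation}
\label{eq:HS}
\mbox{every $\sigma\in\GT$ equals $\delta_{u_1}$ for some inertial automorphism $\delta$ of $\Pi_2$.}
\end{equation}

Our aim is the first assertion of Theorem \ref{thm:hilbert}.

\begin{theorem}
\label{thm:sections}
For every $n\ge3$ there is a homomorphic section $s_n:\GT\to\E_{\GT}$ such that $s_n(G_{\Q})$ is a decomposition group of the point $1/n$ in $\pi_1(X_{\Q})$.
\end{theorem}

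Fix $n\ge3$, and consider the Bely\u{\i} polynomial
$$\beta(z)=\frac{n^n}{(n-1)^{n-1}}\,z(1-z)^{n-1}.$$
Its fiber over $0$ consists of $0$ and $1$, with ramification indices $1$ and $n-1$. Its fiber over $1$ consists of $1/n$, with index $2$, and $n-2$ unramified points. It is totally ramified over $\infty$.

Let $Y=\beta^{-1}(X)$, and use $\beta$ to identify $\pi_1(Y)$ with an open subgroup $\Delta$ of $\Pi$. The punctures of $Y$ correspond to the $\Delta$-conjugacy classes of inertia groups $I$ of $\Pi$, and the ramification index of such a puncture is $[I:I\cap\Delta]$. An inertial automorphism of $\Pi$ preserving $\Delta$ therefore permutes the punctures of $Y$, respecting the fibers of $\beta$ and the ramification indices. In particular, it fixes the punctures $0$, $1$, $\infty$ and $1/n$.

\begin{lemma}
\label{lem:unique}
The cover $\beta$ has no non-trivial deck transformation, so $N_\Pi(\Delta)=\Delta$. If $\alpha$ is an inertial automorphism of $\Pi$, then $\alpha(\Delta)$ is conjugate to $\Delta$. If, in addition, $\alpha$ preserves an inertia group of $\Pi$ at $0$ that is contained in $\Delta$, then $\alpha(\Delta)=\Delta$.
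\end{lemma}

\begin{proof}
A deck transformation fixes $0$, $1$ and $\infty$, so it is trivial.

The cover defined by $\alpha(\Delta)$ has the same ramification indices as $\beta$ over each of $0,1,\infty$. It has genus zero by the Riemann-Hurwitz formula. In a suitable coordinate it is thus given by $cz(1-z)^{n-1}$ for a constant $c$. The remaining critical point $1/n$ must map to $1$, which determines $c$. Hence this cover is isomorphic to $\beta$.

An inertia group at $0$ has exactly one fixed point on $\Pi/\Delta$, because $n-1>1$. It therefore lies in exactly one conjugate of $\Delta$. This gives the last assertion.
\end{proof}

There is a second morphism from $Y$ to $X$, namely the open immersion $j(z)=z$. The homomorphism $j_*:\Delta\to\Pi$ is surjective, and its kernel is generated by the inertia groups of $\Delta$ at the points of $\beta^{-1}(1)$. Every inertial automorphism of $\Pi$ that preserves $\Delta$ preserves this kernel.

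\begin{proposition}
\label{prop:key}
Suppose $\alpha\in\E_{\GT}$ lies over $\sigma\in\GT$ and preserves $\Delta$. Then $(\alpha|_\Delta)_j=\sigma$.
\end{proposition}

For $\sigma$ in a sufficiently small open subgroup, this is a case of Tsujimura's combinatorial Bely\u{\i} cuspidalization \cite{Tsujimura}. The proof below compares different maps to $X$ along boundary divisors, in the manner of the tripod synchronization of Hoshi and Mochizuki \cite{HM}. It requires two lemmas.

\begin{lemma}
\label{lem:surface}
\
\begin{enumerate}
\item[i.] Let $Z$ be a dense open subset of $X\times\mathbb{A}^1$, and let $f:Z\to X$ be the first projection. Then $f_*$ is surjective, and its kernel is generated by the inertia groups at the curves in the complement of $Z$.
\item[ii.] Let $J\le\Pi_2$ be the inertia group of an extension of a boundary valuation to the universal pro-\'etale cover of $X_2$. Then $N_{\Pi_2}(J)$ is the decomposition group of this extension. In particular, distinct extensions of a boundary valuation have distinct inertia groups.
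\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from purity of the branch locus and the equality $\pi_1(X\times\mathbb{A}^1)=\Pi$.

For (ii), the action of $S_5$ allows us to assume that the boundary divisor is $u_2=0$. The kernel of $(u_1)_*$ is the fundamental group of a geometric generic fiber, which is a projective line minus four points. The group $J$ is an inertia group of this fiber, so it is its own normalizer in the kernel. The decomposition group contains $J$, normalizes $J$, and maps onto $\Pi$. Hence it is the whole normalizer.
\end{proof}

\begin{lemma}
\label{lem:compare}
Let $f,g:Z\to X$ be morphisms, and let $v$ be a discrete valuation of $\Qb(Z)$ that is trivial on $\Qb$. Suppose that $f$ and $g$ have the same residue $\tau$ at $v$, and that the residue field is the rational function field $\Qb(\tau)$. Then $f_*$ and $g_*$ are surjective. If $\gamma\in\Aut(\pi_1(Z))$ preserves their kernels and permutes the decomposition groups at $v$, then $\gamma_f=\gamma_g$.
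\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the henselization of the valuation ring of $v$. Both $f$ and $g$ define morphisms $\mathrm{Spec}(\mathcal{O})\to X$, and these agree on the closed point. The fundamental group of $\mathrm{Spec}(\mathcal{O})$ is the absolute Galois group of $\Qb(\tau)$, which maps onto $\Pi$. The restrictions of $f_*$ and $g_*$ to a decomposition group $D$ at $v$ are therefore surjective and differ by an inner automorphism of $\Pi$.

After composing $\gamma$ with an inner automorphism, we may assume $\gamma(D)=D$. Then $\gamma_f$ and $\gamma_g$ both equal the outer automorphism that $\gamma|_D$ induces on this quotient of $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Since $N_\Pi(\Delta)=\Delta$, the class $(\alpha|_\Delta)_j$ depends only on $\sigma$. It suffices to treat one choice of $\alpha$.

\smallskip
\emph{Step 1: Passing to a cover of $X_2$.} Let
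$$W=\{(z_1,z_2)\in Y\times Y:\beta(z_1)\ne\beta(z_2)\}.$$
The equations $u_i=\beta(z_i)$ make $W$ a connected finite \'etale cover of $X_2$. Regard $\pi_1(W)$ as a subgroup of $\Pi_2$, and choose the homomorphisms $p_i=(u_i)_*$ so that
$$\pi_1(W)=p_1^{-1}(\Delta)\cap p_2^{-1}(\Delta).$$
Then $p_i$ restricts to the surjection $\pi_1(W)\to\Delta$ induced by the $i^{\mathrm{th}}$ projection $W\to Y$.

Choose $\delta$ as in (\ref{eq:HS}). Each of the maps $(u_1,u_2)$, $(u_2,u_1)$ and $(u_1/u_2,u_2)$ is an open immersion of $X_2$ into $X\times\mathbb{A}^1$. In each case the curves in the complement define boundary valuations. By Lemma \ref{lem:surface}(i), $\delta$ preserves the kernels of $p_1$, $p_2$ and $(u_1/u_2)_*$. Define $\alpha_i\in\Aut(\Pi)$ by $p_i\circ\delta=\alpha_i\circ p_i$. The inertia groups of $\Pi$ at $x$ are the images under $p_i$ of those of $\Pi_2$ at $u_i=x$. Hence $\alpha_i$ is inertial.

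Let $v_0$ be the valuation of $\Qb(W)$ given by the order of vanishing at $(z_1,z_2)=(0,0)$. Since $\beta$ is \'etale at $0$, the valuation $v_0$ is unramified over the exceptional curve above $(u_1,u_2)=(0,0)$. An inertia group $J_0\le\pi_1(W)$ at $v_0$ is thus also an inertia group of $\Pi_2$. After composing $\delta$ with an inner automorphism, we may assume $\delta(J_0)=J_0$.

Because $v_0(u_i)=1$, the group $p_i(J_0)$ is an inertia group of $\Pi$ at $0$. It lies in $\Delta$ and is preserved by $\alpha_i$. Lemma \ref{lem:unique} gives $\alpha_i(\Delta)=\Delta$ for $i=1,2$. Therefore $\delta$ restricts to an automorphism $\gamma$ of $\pi_1(W)$. We take $\alpha=\alpha_1$. The morphism $z_1:W\to X$ is the first projection followed by $j$, so $\gamma_{z_1}$ is defined and
\begin{equation}
\label{eq:goal}
\gamma_{z_1}=(\alpha|_\Delta)_j .
\end{equation}

\smallskip
\emph{Step 2: The action on valuations.} By Lemma \ref{lem:surface}(ii), the valuations of $\Qb(W)$ above a given boundary valuation correspond to the $\pi_1(W)$-conjugacy classes of its inertia groups $J\le\Pi_2$. Their inertia and decomposition groups in $\pi_1(W)$ are $J\cap\pi_1(W)$ and $N_{\Pi_2}(J)\cap\pi_1(W)$. Thus $\delta$ permutes these valuations, and $\gamma$ permutes their inertia and decomposition groups accordingly. This permutation has the following properties.
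\begin{enumerate}
\item[a.] It fixes $v_0$.
\item[b.] For each puncture $w$ of $Y$, it sends the line $z_i=w$ to the line $z_i=\alpha_i(w)$. In particular, it fixes the lines $z_i=0,1,\infty$.
\item[c.] It fixes the diagonal $z_1=z_2$ and permutes the other components of the curve $\beta(z_1)=\beta(z_2)$.
\end{enumerate}
Property (a) holds because $\delta(J_0)=J_0$. For (b), let $J$ be an inertia group at $u_i=\beta(w)$. Then $J$ belongs to the line $z_i=w$ exactly when $p_i(J)$ belongs to the puncture $w$.

For (c), note that each component of $\beta(z_1)=\beta(z_2)$ in $Y\times Y$ is finite \'etale over $Y$ under the first projection. Its degree is the index in $\Delta$ of the image under $p_1$ of its decomposition group. Our permutation preserves this index, since $\alpha_1(\Delta)=\Delta$. A component of degree one is the graph of a deck transformation of $\beta$. By Lemma \ref{lem:unique}, the diagonal is the only such component.

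\smallskip
\emph{Step 3: Comparing maps to $X$.} The map $(z_1/z_2,z_2)$ is an open immersion of $W$ into $X\times\mathbb{A}^1$. One curve in the complement is $X\times\{0\}$, which defines $v_0$. The others are the lines $z_i=w$ for the punctures $w\ne0,\infty$ of $Y$, and the non-diagonal components of $\beta(z_1)=\beta(z_2)$. By Step 2 and Lemma \ref{lem:surface}(i), $\gamma$ preserves the kernel of $(z_1/z_2)_*$. We claim that
$$\sigma=\delta_{u_1}=\delta_{u_1/u_2}=\gamma_{u_1/u_2}=\gamma_{z_1/z_2}=\gamma_{z_1}.$$

The second equality is Lemma \ref{lem:compare} on $X_2$, applied to the line $u_2=1$. On $W$ we have
$$\frac{u_1}{u_2}=\frac{z_1}{z_2}\left(\frac{1-z_1}{1-z_2}\right)^{n-1}.$$
So $u_1/u_2$ and $z_1/z_2$ have the same residue at $v_0$, and this residue generates the residue field. By Lemma \ref{lem:compare}, $(u_1/u_2)_*$ remains surjective on $\pi_1(W)$, which gives the third equality. The same lemma and (a) give the fourth. The last equality is Lemma \ref{lem:compare} for the line $z_2=1$, which is fixed by (b). In view of (\ref{eq:goal}), this proves the proposition.
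\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
Both $\beta$ and $j$ are defined over $\Q$. Using $\beta$, regard $\pi_1(Y_{\Q})$ as a subgroup of $\pi_1(X_{\Q})=\E_{G_{\Q}}$ whose intersection with $\Pi$ is $\Delta$. Fix a homomorphism $j_*:\pi_1(Y_{\Q})\to\pi_1(X_{\Q})$ over $G_{\Q}$ induced by $j$. Let $I$ be an inertia group of $\Pi$ belonging to the puncture $1/n$ of $Y$, and put
$$\mathcal{D}=\{\alpha\in\E_{\GT}:\alpha(\Delta)=\Delta\ \mbox{ and }\ \alpha(I)=I\}.$$

By Lemma \ref{lem:unique}, every $\sigma\in\GT$ has a lift preserving $\Delta$. Such a lift fixes the puncture $1/n$, so it lies in $\mathcal{D}$ after multiplication by an element of $\Delta$. Hence $\mathcal{D}\to\GT$ is surjective. Its kernel is $N_\Pi(\Delta)\cap N_\Pi(I)=\Delta\cap I$.

Define a homomorphism $r:\mathcal{D}\to\Aut(\Pi)$ by requiring $r(\alpha)\circ j_*=j_*\circ\alpha$ on $\Delta$. Since $j_*(\Delta\cap I)=1$, it factors through a homomorphism $s_n:\GT\to\Aut(\Pi)$. By Proposition \ref{prop:key}, $s_n(\sigma)$ lies over $\sigma$.

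A decomposition group $D$ of the puncture $1/n$ in $\pi_1(Y_{\Q})$, chosen to correspond to $I$, lies in $\mathcal{D}$ and maps onto $G_{\Q}$. For $g\in D$, the automorphism $r(g)$ is conjugation by $j_*(g)$. Therefore $s_n(G_{\Q})=j_*(D)$, which is a decomposition group of the point $1/n$ of $X_{\Q}$.
\end{proof}

\section{Specialization}
\label{s:hilbert}

For the rest of the paper we fix the sections $s_n$, and $H$ denotes a group as in the following hypothesis.

\begin{hypo}
\label{hyp:H}
The group $H$ is a closed subgroup of $\GT$ that contains $G_F$ for some number field $F$.
\end{hypo}

This condition passes to open subgroups of $H$.

We will use Hilbert's theorem in the following form (see \cite[Ch.~3]{Serre}). Let $L/F(w)$ be a finite Galois extension. Then for all positive integers $n$ outside a set of density zero, the place $w=n$ is unramified in $L$ and has decomposition group $\mathrm{Gal}(L/F(w))$. Indeed, the exceptional values form a thin subset of $F$, its intersection with $\Q$ is thin in $\Q$, and the integers in a thin subset of $\Q$ have density zero.

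The case $H=\GT$ of the next result completes the proof of Theorem \ref{thm:hilbert}.

\begin{theorem}
\label{thm:specialize}
Let $\varphi$ be a homomorphism from $\E_H$ to a finite group. Then $\varphi(s_n(H))=\varphi(\E_H)$ for all $n$ outside a set of density zero. In particular, $\varphi(s_n(H))$ contains $\varphi(\Pi)$ for these $n$.
\end{theorem}

\begin{proof}
Let $u$ be the coordinate on $X$. The restriction of $\varphi$ to $\E_{G_F}=\pi_1(X_F)$ defines a Galois extension of $F(u)$ with group $\varphi(\E_{G_F})$. By Theorem \ref{thm:sections}, $\varphi(s_n(G_F))$ is a decomposition group of the place $u=1/n$. Apply Hilbert's theorem with $w=1/u$. For $n$ outside a set of density zero we obtain
$$\varphi(s_n(H))\supset\varphi(s_n(G_F))=\varphi(\E_{G_F})\supset\varphi(\Pi).$$
Since $\E_H=\Pi\cdot s_n(H)$, the theorem follows.
\end{proof}

A conjugacy class of a finite group $G$ is \emph{rational} if, along with each element $g$, it contains all generators of $\langle g\rangle$. A triple $(C_0,C_1,C_\infty)$ of classes is \emph{rigid} if the generating triples in $C_0\times C_1\times C_\infty$ with product $1$ form exactly one orbit under conjugation by $G$.

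\begin{corollary}
\label{cor:rigid}
Let $G$ be a finite group with trivial center that has a rigid triple of rational classes. For every $m\ge1$ there is a homomorphism $\GT\to G^m$ whose restriction to $G_{\Q}$ is surjective.
\end{corollary}

\begin{proof}
Choose inertia generators $x_0,x_1,x_\infty$ that generate $\Pi$ subject to the single relation $x_0x_1x_\infty=1$. There is a surjection $\pi:\Pi\to G$ sending them into $C_0,C_1,C_\infty$. If $\alpha\in\E_{\GT}$, then $\pi\circ\alpha$ has the same property, because $\alpha$ is inertial and the classes are rational. Hence $\pi\circ\alpha$ is the conjugate of $\pi$ by a unique element $\varphi(\alpha)\in G$. This defines a homomorphism $\varphi:\E_{\GT}\to G$ extending $\pi$.

Suppose that $\rho:\GT\to G^{m-1}$ is surjective on $G_{\Q}$. Theorem \ref{thm:specialize} for $H=G_{\Q}\cap\Ker(\rho)$ gives an $n$ with $\varphi(s_n(H))=G$. Then $(\rho,\varphi\circ s_n)$ maps $G_{\Q}$ onto $G^m$, and we conclude by induction on $m$.
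\end{proof}

\begin{example}
In the symmetric group $S_d$ with $d\ge3$, the classes of a $(d-1)$-cycle, a transposition and a $d$-cycle form a rigid triple of rational classes. Thompson \cite{Thompson} found such a triple in the Monster. For these and further examples, see \cite[\S7.4]{Serre}.
\end{example}

\section{Subnormal subgroups}
\label{s:subnormal}

A subgroup is \emph{subnormal} if it is joined to the whole group by a finite chain of subgroups, each normal in the next. The composition factors of a profinite group are those of its finite quotients. Theorem \ref{thm:normal} is a special case of the next statement.

\begin{theorem}
\label{thm:subnormal}
Let $H$ be as in Hypothesis \ref{hyp:H}, and let $B$ be a non-trivial subnormal subgroup of $H$.
\begin{enumerate}
\item[i.] Every non-abelian finite simple group is a composition factor of $B$.
\item[ii.] The centralizer of $B$ in $\GT$ is trivial.
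\item[iii.] Every subgroup $B'$ of $\GT$ containing $B$ has infinitely many open subgroups of some fixed index. In particular, $B'$ is not finitely generated.
\end{enumerate}
\end{theorem}

We need a standard fact about components of finite groups; see \cite[6.5.2]{KS}.

\begin{lemma}
\label{lem:component}
Let $S_0$ and $B_0$ be subnormal subgroups of a finite group, with $S_0$ non-abelian simple. Then $S_0\le B_0$ or $[S_0,B_0]=1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:subnormal}]
Fix a non-abelian finite simple group $S$ and non-trivial elements $b\in B$ and $c\in\GT$. By compactness, an automorphism of $\Pi$ that is inner on every finite characteristic quotient is inner. So there is an open characteristic subgroup $N_0$ such that $b$ and $c$ have non-trivial images in $\Out(\Pi/N_0)$.

Let $G=\Pi/N$ and $S_0$ be given by Theorem \ref{thm:factor}, and identify $G$ with its group of inner automorphisms. Let $\varphi:\E_{\GT}\to\Aut(G)$ be the natural homomorphism, so that $\varphi(\Pi)=G$. Put
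\begin{equation}
\label{eq:rho}
\rho_n=\varphi\circ s_n:\GT\to\Aut(G).
\end{equation}
Since $s_n$ is a section, $\rho_n(b)$ and $\rho_n(c)$ act non-trivially on $\Pi/N_0$ for every $n$. By Theorem \ref{thm:factor}(iii), neither of them normalizes $S_0$.

We claim that for every open normal subgroup $V$ of $\GT$ there is an $n$ with
\begin{equation}
\label{eq:claim}
S_0\le\rho_n(B\cap V).
\end{equation}
By Theorem \ref{thm:specialize}, applied to $H\cap V$, we can choose $n$ with $G\le\rho_n(H\cap V)$. Let $E$ be the image of $H$ in $(\GT/V)\times\Aut(G)$, where the second coordinate is $\rho_n$. Then $1\times G$ is a normal subgroup of $E$, so $1\times S_0$ is subnormal in $E$. The image of $B$ is also subnormal in $E$, and it does not centralize $1\times S_0$ because it contains the image of $b$. By Lemma \ref{lem:component}, it contains $1\times S_0$. This proves (\ref{eq:claim}).

Take $V=\GT$. Then $S_0$ is a subnormal subgroup of the finite quotient $\rho_n(B)$, which proves (i). Furthermore, $\rho_n(c)$ does not centralize $S_0$, so $c$ does not centralize $B$. As $c\neq1$ was arbitrary, we obtain (ii).

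Suppose that $B'$ has only finitely many open subgroups of index at most $|\Aut(G)|$. Their intersection then contains $B'\cap V$ for some open normal subgroup $V$ of $\GT$. It follows that every $\rho_n$ is trivial on $B'\cap V$. This contradicts (\ref{eq:claim}) and proves (iii).
\end{proof}

\begin{remark}
\label{rem:terms}
A profinite group is \emph{elastic} if every finitely generated normal subgroup of an open subgroup is trivial or open. It is \emph{strongly internally indecomposable} if, for every open subgroup $U$, every non-trivial normal subgroup of $U$ has trivial centralizer in $U$. Theorem \ref{thm:subnormal} gives both properties for $\GT$, even with ``subnormal'' in place of ``normal''. In the terminology of \cite[\S1]{MST}, $\GT$ is very sn-elastic and strongly sn-internally indecomposable. Since Frattini subgroups are pronilpotent, part (i) also shows that every open subgroup of $\GT$ has trivial Frattini subgroup.
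\end{remark}

\section{Normal automorphisms versus inner automorphisms}
\label{s:aut}

Theorem \ref{thm:inner} is obtained by taking $H=U_1=U_2=V_0=\GT$ in our last result.

\begin{theorem}
\label{thm:uchida}
Let $H$ be as in Hypothesis \ref{hyp:H}, and let $\theta:U_1\to U_2$ be an isomorphism between open subgroups of $H$. Suppose there is an open normal subgroup $V_0\le U_1\cap U_2$ of $H$ such that $\theta(V)=V$ for every open normal subgroup $V$ of $H$ contained in $V_0$. Then $\theta$ is conjugation by a unique element of $H$.
\end{theorem}

\begin{proof}
For an open characteristic subgroup $N_0$ of $\Pi$, let $V(N_0)$ be the kernel of $H\to\Out(\Pi/N_0)$. These kernels form a basis of neighborhoods of $1$ in $H$. Fix $N_0$ with $V(N_0)\le V_0$. We will find an $h\in H$ such that
\begin{equation}
\label{eq:approx}
\theta(\sigma)\equiv h\sigma h^{-1}\pmod{V(N_0)}\quad\mbox{for all $\sigma\in U_1$}.
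\end{equation}

Apply Theorem \ref{thm:factor} to $N_0$ and $S=A_5$, obtaining $G$, $T$ and $S_0$. Define $\rho_n$ by (\ref{eq:rho}). By Theorem \ref{thm:specialize}, we can choose $n$ so that the image $E$ of $\rho=\rho_n|_H$ contains $G$. Since $N_0/N$ is characteristic in $G$, there is a natural homomorphism
$$\kappa:\Aut(G)\to\Out(\Pi/N_0).$$
It is trivial on $G$, and $\kappa\circ\rho$ is the natural map, with kernel $V(N_0)$.

Let $T_0$ be the normal closure of $S_0$ in $E$. This is the product of the simple factors $e(S_0)$ of $T$ for $e\in E$. The groups $\Ker(\rho)$, $\rho^{-1}(T_0)$ and $\rho^{-1}(G)$ are open and normal in $H$, and they lie in $V(N_0)$. Hence $\theta$ preserves all three. It therefore induces an isomorphism
$$\Theta:\rho(U_1)\to\rho(U_2)$$
with $\Theta(G)=G$ and $\Theta(T_0)=T_0$.

Let $a\in\Aut(G)$ be the restriction of $\Theta$ to $G$. For $e\in\rho(U_1)$ and $g\in G$, apply $\Theta$ to the identity $ege^{-1}=e(g)$. This gives $\Theta(e)(a(g))=a(e(g))$, that is,
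\begin{equation}
\label{eq:Theta}
\Theta(e)=aea^{-1}\quad\mbox{in $\Aut(G)$}.
\end{equation}
Now $a(S_0)$ is a minimal normal subgroup of $T_0$, so it is one of the simple factors of $T_0$. Thus $a(S_0)=\rho(h)(S_0)$ for some $h\in H$. By Theorem \ref{thm:factor}(iii), $\rho(h)^{-1}a$ acts trivially on $\Pi/N_0$. In particular, $\kappa(a)=\kappa(\rho(h))$. Applying $\kappa$ to (\ref{eq:Theta}) with $e=\rho(\sigma)$ gives (\ref{eq:approx}).

For each sufficiently small $N_0$, the elements $h$ satisfying (\ref{eq:approx}) form a non-empty closed subset of $H$. These subsets decrease with $N_0$. By compactness they have a common element $h$, and $\theta$ is conjugation by $h$. Finally, Theorem \ref{thm:subnormal}(ii) shows that $V_0$ has trivial centralizer, so $h$ is unique.
\end{proof}

\end{document}
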